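# Perturbations of arbitrary media: integrability conditions and the sharp decay exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pair $H_0=M_0^{-1}(x)P(D)$, $H=M^{-1}(x)P(D)$, where $M_0$ and $M$ are arbitrary bounded, uniformly positive matrix functions. Yafaev proved that the wave operators exist and are complete if $P(D)$ is an elliptic differential operator and $M-M_0=O(|x|^{-\rho})$ with $\rho>d$. We show that $M-M_0\in L_1$ is enough, also for the wave equation in every dimension. Under a slightly stronger summability condition we treat non-elliptic systems, including that of Maxwell. We then prove that the exponent $d$ is sharp: for every $d\ge2$ and $\rho<d$, a perturbation of order $|x|^{-\rho}$ can destroy the absolutely continuous spectrum on an interval. The same construction gives a negative answer to Yafaev's question on short-range perturbations of Schrödinger operators with bounded potentials.

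## 1. Introduction

The decay that scattering theory requires of a perturbation depends on how much is known about the unperturbed operator. Consider the operators

$$H_0=M_0^{-1}(x)P(D),\qquad H=M^{-1}(x)P(D),\qquad x\in\mathbb R^d, \tag{1.1}$$

which describe waves in two media, and suppose that $V=M-M_0$ satisfies

$$|V(x)|\le C\langle x\rangle^{-\rho},\qquad \langle x\rangle=(1+|x|^2)^{1/2}. \tag{1.2}$$

For a homogeneous background, the smooth method needs only $\rho>1$ (see, e.g., [5]). For an arbitrary background, D. R. Yafaev [18, Theorem 4.3] used the trace-class method to prove existence and completeness of the wave operators when $\rho>d$ and $P(D)$ is an elliptic differential operator. He obtained the same result for the wave equation when $d\le3$ [18, Theorem 5.2].

Our first aim is to strengthen these theorems. In §4 we show that, in the elliptic case, (1.2) can be replaced by

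$$\int_{\mathbb R^d}|V(x)|\,dx<\infty . \tag{1.3}$$

The symbol need not be a polynomial, and it may be arbitrary on a bounded set. Under the condition

$$\sum_{y\in\mathbb Z^d}\ \operatorname*{ess\,sup}_{x\in y+[0,1]^d}|V(x)|<\infty , \tag{1.4}$$

which is still weaker than (1.2) with $\rho>d$, we also dispense with ellipticity. Apart from mild smoothness, we require only that the eigenvalues of the symbol accumulate nowhere except at $0$ and $\infty$ as $|\xi|\to\infty$. Applications are given in §5.

Our second aim is to decide whether the gap between $\rho>1$ and $\rho>d$ is a defect of the method. For Schrödinger operators, Yafaev asked in [19, §2.3] whether the wave operators for the pair $-\Delta+v_0$, $-\Delta+v_0+v$ exist whenever $v_0\in L_\infty$ and $v=O(|x|^{-\rho})$ with $\rho>1$. He expected a negative answer. In §6 we construct counterexamples **for all $d\ge2$ and all $\rho<d$**, both for this pair and for (1.1) with $P(D)=-\Delta+1$. In these examples the absolutely continuous spectrum disappears from a whole interval. Thus the critical exponent is exactly $d$, and $L_1$ in (1.3) cannot be replaced by any $L_p$ with $p>1$. The single value $\rho=d$ is not decided here.

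Let us comment on earlier work. The trace-class approach to (1.1) goes back to Belopolskii and Birman [3, 4]. Homogeneous backgrounds were treated in [4, 6, 14, 15]. For the Maxwell, acoustic and elastic equations with nonsmooth coefficients, weighted trace estimates similar to our Proposition 4.1 underlie the eigenfunction expansion of Klein, Koines and Seifert [10]. What is new in that proposition is the class of symbols. Operators with absolutely continuous spectrum and slow transport were found by Kiselev and Last [9] and by Bellissard and Schulz-Baldes [2]. From [2] we take the idea of adding one-dimensional operators with fractal spectral measures. The recent disproof of Simon's $L^2$ conjecture by Becker and Yang [1] concerns the background $v_0=0$, for which short-range perturbations are harmless. We know of no earlier answer to Yafaev's question.

The proof of the positive results avoids powers of the resolvent. We derive a linear equation for the spectral projection of $H$ itself, and this equation turns out to be contractive in a weighted Hilbert–Schmidt norm.

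The counterexample rests on resonant tunnelling. In each coordinate, on a sparse sequence of scales $L$, we place a chain of identical wells of length $L$, separated by barriers with transmission amplitude about $L^{-\gamma}$. If $\gamma<d-1$, the resulting $d$-dimensional operator is absolutely continuous at low energies. A perturbation of size $L^{-\rho}$ changes the phase in a well by about $L^{1-\rho}$. If $\gamma>\rho-1$, this puts the wells out of resonance and the chain becomes opaque. The two inequalities are compatible precisely when $\rho<d$.

## 2. Preliminaries

**1.** We write $L_p=L_p(\mathbb R^d;\mathbb C^k)$ and denote by $|\cdot|$ the norm of a vector or a matrix. The trace and Hilbert–Schmidt classes are $\mathfrak S_1$ and $\mathfrak S_2$. The Fourier multiplier with symbol $b(\xi)$ is $b(D)$. Throughout,

$$r=[d/2]+1 .$$

We fix $\theta\in C_0^\infty(\mathbb R^d)$ with $0\le\theta\le1$ and $\theta=1$ on the unit ball, and put $\theta_n(\xi)=\theta(2^{-n}\xi)$.

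**Proposition 2.1.** *Let a matrix function $b\in C^r$ be bounded together with its derivatives up to order $r$. Let $\omega(x)=\langle\varepsilon(x-y)\rangle^{-r}$, where $0<\varepsilon\le1$ and $y\in\mathbb R^d$. Then $\omega\, b(D)=b_\omega\,\omega$ for a bounded operator $b_\omega$ in $L_2$, and*

$$\|b_\omega\|\le\sup|b|+C\varepsilon ,$$

*where $C$ does not depend on $\varepsilon$ and $y$.*

*Proof.* By translation invariance we may take $y=0$. Expanding $\langle\varepsilon x\rangle^{2r}$, we obtain

$$\|\omega^{-1}f\|^2=\sum_{|\alpha|\le r}c_\alpha\|(\varepsilon\partial)^\alpha\hat f\|^2,\qquad c_\alpha\ge1 .$$

By the Leibniz rule, $(\varepsilon\partial)^\alpha(b^*\hat f)$ differs from $b^*(\varepsilon\partial)^\alpha\hat f$ by at most $C\varepsilon\sum_{|\beta|<r}|(\varepsilon\partial)^\beta\hat f|$. Hence

$$\|\omega^{-1}b(D)^*f\|\le(\sup|b|+C\varepsilon)\|\omega^{-1}f\|,\qquad f\in C_0^\infty .$$

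By duality, $\|\omega b(D)u\|\le(\sup|b|+C\varepsilon)\|\omega u\|$ for all $u\in L_2$. ∎

**Proposition 2.2.** *Suppose that, outside a ball, $b\in C^r$ and $|\partial^\alpha b(\xi)|\le C|\xi|^{-\varkappa-|\alpha|}$ for $|\alpha|\le r$, where $\varkappa>0$. Then, for large $n$, the operator $((1-\theta_n)b)(D)$ is a convolution with a function of $L_1$-norm $O(2^{-n\varkappa})$.*

*Proof.* We have $(1-\theta_n)b=\sum_{j\ge n}b_j$, where $b_j=(\theta_{j+1}-\theta_j)b$. The norm of $b_j(2^j\cdot)$ in the Sobolev space of order $r$ is $O(2^{-j\varkappa})$. Since $r>d/2$, the Schwarz inequality gives the same bound for the $L_1$-norm of its inverse Fourier transform. This norm is not changed by dilations of the symbol, and we sum over $j$. ∎

**2.** Two facts about measures will be used in §6. Let $S$ be self-adjoint. By Fatou's theorem, the absolutely continuous part of the spectral measure of a vector $f$ has, for almost all $\lambda$, the density

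$$\pi^{-1}\lim_{\varepsilon\to+0}\varepsilon\|(S-\lambda-i\varepsilon)^{-1}f\|^2 . \tag{2.1}$$

The second fact is a known consequence of Strichartz's estimate [17] and the averaging argument of Kaufman [8]. We include the proof.

**Proposition 2.3.** *Let $\mu$ be a finite measure on $\mathbb R$ and let $\alpha>1/d$. Suppose that $\mu([e-\varepsilon,e+\varepsilon])=O(\varepsilon^\alpha)$ as $\varepsilon\to0$ for $\mu$-almost all $e$. Then, for almost all $a\in[1,2]^d$, the image of $\mu^{\otimes d}$ under the map $(e_1,\dots,e_d)\mapsto\sum a_\nu e_\nu$ is absolutely continuous.*

*Proof.* The sets $\{e:\mu([e-\varepsilon,e+\varepsilon])\le n\varepsilon^\alpha\text{ for all }\varepsilon>0\}$ increase to a set of full measure. Restricting $\mu$ to them, we may assume that $\mu(I)\le C|I|^\alpha$ for all intervals $I$. Put $\hat\mu(t)=\int\exp(ite)\,d\mu(e)$. Then

$$\int_1^2|\hat\mu(st)|^2ds\le C\int_{\mathbb R}\exp(-s^2)|\hat\mu(st)|^2ds=C'\iint\exp\Big(-\frac{t^2(e-e')^2}{4}\Big)d\mu(e)\,d\mu(e') .$$

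Splitting the line into intervals of length $|t|^{-1}$, we see that the last expression is $O(\langle t\rangle^{-\alpha})$. Since $\alpha d>1$, the function $\prod_\nu|\hat\mu(a_\nu t)|^2$ is integrable over $[1,2]^d\times\mathbb R$. So for almost all $a$ the image measure has a square integrable Fourier transform. ∎

## 3. Wave operators in a pair of spaces

**1.** Let $A(\xi)$ be a measurable Hermitian $k\times k$ matrix function, and let $P=P(D)$ be the self-adjoint operator in $L_2$ with this symbol. Let $M_0(x)$ and $M(x)$ be measurable Hermitian matrices such that

$$0<c_0\le M_0(x)\le c_1,\qquad c_0\le M(x)\le c_1 . \tag{3.1}$$

The spaces $\mathcal H_0$ and $\mathcal H$ are $L_2$ equipped with the scalar products $(M_0f,g)$ and $(Mf,g)$. The operators (1.1), defined on $\mathcal D(P)$, are self-adjoint in them. We denote their spectral measures by $E_0$, $E$ and their absolutely continuous subspaces by $\mathcal H_0^{ac}$, $\mathcal H^{ac}$.

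For a bounded $J:\mathcal H_0\to\mathcal H$, the wave operators are

$$W_\pm(H,H_0;J)=\operatorname*{s-lim}_{t\to\pm\infty}\exp(itH)J\exp(-itH_0)P_0^{ac},$$

where $P_0^{ac}$ is the projection onto $\mathcal H_0^{ac}$. When they exist, they intertwine $H_0$ and $H$, and their ranges lie in $\mathcal H^{ac}$. A wave operator that is isometric on $\mathcal H_0^{ac}$ is called complete if its range is all of $\mathcal H^{ac}$. We need one abstract result, valid for any self-adjoint pair.

**Theorem 3.1** (Pearson [13]). *If $HJ-JH_0\in\mathfrak S_1$, then $W_\pm(H,H_0;J)$ exist.*

**2.** Let $I_0:\mathcal H_0\to\mathcal H$ be the identity map and let $I_1=I_0^{-1}$. The form of the Belopolskii–Birman theorem used in [18] involves all bounded intervals. Our operators may have a large kernel, so we need a variant that stays away from zero. Below, $|V|$ is the scalar function $|V(x)|$.

**Proposition 3.2.** *Suppose that, for every compact $X\subset\mathbb R\setminus\{0\}$,*

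$$|V|^{1/2}E_0(X)\in\mathfrak S_2,\qquad |V|^{1/2}E(X)\in\mathfrak S_2 . \tag{3.2}$$

*Then the wave operators*

$$W_\pm(H,H_0;I_0),\qquad W_\pm(H_0,H;I_1)=W_\pm(H_0,H;I_0^*) \tag{3.3}$$

*exist, are isometric on the absolutely continuous subspaces, and are complete.*

*Proof.* Put $X_n=\{n^{-1}\le|\lambda|\le n\}$ and $J_n=E(X_n)I_0E_0(X_n)$. On $\mathcal D(P)$ we have $HI_0-I_0H_0=-M^{-1}VH_0$. Hence

$$((HJ_n-J_nH_0)f,g)_{\mathcal H}=-(VH_0E_0(X_n)f,E(X_n)g)_{L_2}.$$

By (3.2), $HJ_n-J_nH_0\in\mathfrak S_1$, so $W_\pm(H,H_0;J_n)$ exist.

Let $f\in E_0(X_m)\mathcal H_0^{ac}$ for some $m$. Such vectors are dense in $\mathcal H_0^{ac}$. The vectors $f_t=\exp(-itH_0)f$ tend weakly to zero, so $\|Vf_t\|\to0$ by (3.2). The identities

$$HI_0f_t=M^{-1}M_0H_0f_t,\qquad I_0f_t=HI_0H_0^{-1}f_t+M^{-1}Vf_t$$

control the spectral components of $I_0f_t$ in $\{|\lambda|>n\}$ and in $\{|\lambda|<n^{-1}\}$, respectively. They give, for $n\ge m$,

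$$\limsup_{t\to\pm\infty}\|(I_0-J_n)f_t\|_{\mathcal H}=\limsup_{t\to\pm\infty}\|E(\mathbb R\setminus X_n)I_0f_t\|_{\mathcal H}\le C(f)\,n^{-1}.$$

Therefore $\exp(itH)I_0f_t$ converges as $t\to\pm\infty$. The limit has norm $\|f\|_{\mathcal H_0}$, because

$$\|I_0f_t\|^2_{\mathcal H}-\|f\|^2_{\mathcal H_0}=(Vf_t,f_t)\to0 .$$

The assumptions are symmetric in $H_0$ and $H$, so $W_\pm(H_0,H;I_1)$ also exist and are isometric. By the chain rule, the two wave operators are mutually inverse maps between $\mathcal H_0^{ac}$ and $\mathcal H^{ac}$. Finally, $I_0^*-I_1=M_0^{-1}V$, and $V\exp(-itH)\to0$ strongly on $\mathcal H^{ac}$. This gives the equality in (3.3). ∎

## 4. Integrable perturbations of a medium

**1.** Write

$$(A(\xi)-i)^{-1}=G(\xi)+iF(\xi),\qquad F=(A^2+1)^{-1},\quad G=A(A^2+1)^{-1}.$$

We call the symbol $A$ *admissible* if

* (i) $G(\xi)\to0$ as $|\xi|\to\infty$;
* (ii) outside a ball, $(A(\xi)-i)^{-1}$ is of class $C^r$ and has bounded derivatives up to order $r$.

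Condition (i) means that, for every compact $X\subset\mathbb R\setminus\{0\}$, the matrix $A(\xi)$ has no eigenvalues in $X$ once $|\xi|$ is large. Condition (ii) holds for every first-order differential operator.

We call $A$ *elliptic* if, outside a ball, it is invertible, of class $C^r$, and

$$|\partial^\alpha A^{-1}(\xi)|\le C|\xi|^{-\varkappa-|\alpha|},\qquad|\alpha|\le r,\quad\text{for some }\varkappa>0 .$$

Symbols of elliptic differential operators of order $\varkappa$ have this property.

**Proposition 4.1.** *Let $A$ be admissible and let (3.1) hold. Denote by $\chi_y$ the indicator of the cube $y+[0,1]^d$. Then, for every compact $X\subset\mathbb R\setminus\{0\}$,*

$$\sup_y\|\chi_yE(X)\|_{\mathfrak S_2}<\infty .$$

*Proof.* Let $\mathcal K=E(X)\mathcal H$, let $T$ be the restriction of $H$ to $\mathcal K$, and let $Y:\mathcal K\to L_2$ be the embedding. The operators $T$ and $T^{-1}$ are bounded, and

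$$PY=MYT. \tag{4.1}$$

Since $1=F+GA$ and $FA=G$, it follows that

$$Y=F(D)Y+G(D)MYT,\qquad F(D)MY=G(D)YT^{-1}.$$

As in Meyers' perturbation argument [12], introduce $B=1-c_1^{-1}M$, so that $\|B\|\le1-c_0/c_1$. The two identities combine into

$$Y=F(D)BY+G(D)\big(MYT+c_1^{-1}YT^{-1}\big).$$

Apply $1-\theta_n(D)$ to this equality, and then the weight $\omega$ of Proposition 2.1. Put $\tilde F=(1-\theta_n)F$ and $\tilde G=(1-\theta_n)G$. For large $n$ these symbols satisfy the assumptions of that proposition. Since $\omega$ commutes with $B$ and $M$, the operator $Z=\omega Y$ solves the equation

$$Z=\omega\,\theta_n(D)Y+\mathcal LZ,\qquad \mathcal LZ:=\tilde F_\omega BZ+\tilde G_\omega\big(MZT+c_1^{-1}ZT^{-1}\big). \tag{4.2}$$

The map $\mathcal L$ acts both on the bounded and on the Hilbert–Schmidt operators from $\mathcal K$ to $L_2$. Since $|\tilde F|\le1$, in either space its norm is at most

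$$(1+C_n\varepsilon)(1-c_0/c_1)+\big(\sup|\tilde G|+C_n\varepsilon\big)\big(c_1\|T\|+c_1^{-1}\|T^{-1}\|\big).$$

Using (i), we choose first $n$ and then $\varepsilon$, independently of $y$, so that this number is less than $1$. Then the only bounded solution of (4.2) is

$$Z=\sum_{j\ge0}\mathcal L^j\big(\omega\,\theta_n(D)Y\big).$$

Both $\omega$ and $\theta_n$ are square integrable. Hence $\omega\,\theta_n(D)\in\mathfrak S_2$, with a norm independent of $y$, and the series converges in $\mathfrak S_2$ uniformly in $y$. It remains to note that $\chi_y\le C\omega$. ∎

In the elliptic case the estimate becomes pointwise.

**Proposition 4.2.** *Let $A$ be elliptic, let (3.1) hold, and let $X$ be compact. Then any orthonormal basis $\{u_j\}$ of $E(X)\mathcal H$ satisfies $\sum_j|u_j(x)|^2\le C$ for almost all $x$.*

*Proof.* Put $b=(1-\theta_n)A^{-1}$. Equality (4.1) gives

$$Y=\theta_n(D)Y+b(D)MYT .$$

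By Proposition 2.2, for large $n$ the map $Z\mapsto b(D)MZT$ is a strict contraction on the bounded operators from $\mathcal K$ to $L_2$, and also on those from $\mathcal K$ to $L_2\cap L_\infty$. The operator $\theta_n(D)Y$ belongs to the second space. Summing the Neumann series, we see that $Y$ does too.

Thus $|\sum z_ju_j(x)|^2\le C\sum|z_j|^2$ for all finite sequences of complex rationals $z_j$ and all $x$ outside one null set. Taking the supremum over such sequences in each of the $k$ components gives the assertion. ∎

**2.** We can now prove the first of our two main results.

**Theorem 4.3.** *Let $M_0$ and $M$ satisfy (3.1), and let one of the following assumptions hold:*

* *(a) $A$ is elliptic and $V=M-M_0$ satisfies (1.3);*
* *(b) $A$ is admissible and $V$ satisfies (1.4).*

*Then the wave operators (3.3) exist, are isometric on the absolutely continuous subspaces, and are complete.*

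*Proof.* Let $X\subset\mathbb R\setminus\{0\}$ be compact. In case (a), Proposition 4.2 gives

$$\||V|^{1/2}E(X)\|^2_{\mathfrak S_2}\le C\int|V(x)|\,dx .$$

In case (b), Proposition 4.1 gives

$$\||V|^{1/2}E(X)\|^2_{\mathfrak S_2}\le\sum_{y\in\mathbb Z^d}\|\chi_yV\|_{L_\infty}\|\chi_yE(X)\|^2_{\mathfrak S_2}<\infty .$$

The same estimates hold for $E_0(X)$, so Proposition 3.2 applies. ∎

**Remark 4.4.** Condition (i) cannot be omitted, even for compactly supported $V$. Take $d=2$, $A(\xi)=\xi_1^2+1$, $M_0=1$ and $M(x)=1+x_2\chi_0(x)$. Then (ii) holds, and $H$ is a direct integral over $x_2$ of ordinary differential operators. For $0<x_2<1$ their lowest eigenvalue is less than $1$, and it is an analytic, strictly decreasing function of $x_2$. So $H$ has absolutely continuous spectrum below the spectrum $[1,\infty)$ of $H_0$.

## 5. Wave and Maxwell equations

**1.** As explained in [18, §5], the substitution $\mathbf u=((-\Delta)^{1/2}u,\,u_t)$ reduces scattering in the energy norm for the equations $m_0u_{tt}=\Delta u$ and $mu_{tt}=\Delta u$ to the pair (1.1) with

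$$A(\xi)=|\xi|\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad M_0=\operatorname{diag}(1,m_0),\qquad M=\operatorname{diag}(1,m).$$

This symbol is elliptic in our sense, since its singularity at the origin plays no role. Theorem 4.3(a) therefore gives the following.

**Theorem 5.1.** *Let $d\ge1$ be arbitrary. Let $m_0$ and $m$ be bounded above and below by positive constants, and let $m-m_0\in L_1(\mathbb R^d)$. Then the conclusions of Theorem 4.3 hold for the wave equation.*

**2.** Suppose now that, for $\xi\ne0$, the symbol is smooth, positively homogeneous of degree $\varkappa>0$, and of constant rank. Let $\Pi(\xi)$ be the orthogonal projection onto its kernel, and let $A^+(\xi)$ be its Moore–Penrose inverse. These functions are smooth and homogeneous of degrees $0$ and $-\varkappa$, and

$$(A-i)^{-1}=i\Pi+A^+(1-iA^+)^{-1}.$$

Hence $A$ is admissible, and Theorem 4.3(b) applies.

**Theorem 5.2.** *Under conditions (3.1) and (1.4), the conclusions of Theorem 4.3 hold for every such symbol of constant rank. In particular, they hold for the Maxwell system $(d=3)$ and for the acoustic system, whose symbols are*

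$$\begin{pmatrix}0&-\xi\times\\ \xi\times&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&\xi\\ \xi^t&0\end{pmatrix}.$$

## 6. Sharpness of the decay exponent

In this section all functions are scalar, and the notation is independent of §§4 and 5. We fix $d\ge2$ and $\rho<d$. Without loss of generality, $\rho>1$.

**1.** We begin with the construction. Choose $\gamma>0$ and $\eta\in(0,1/4)$ such that

$$\rho-1<\gamma_-:=\gamma(1-\eta)^{1/2},\qquad\gamma_+:=\gamma(1+2\eta)^{1/2}<d-1 . \tag{6.1}$$

Put $\delta=(\gamma_-+1-\rho)/2$ and $N=6d+7$. Fix an even integer $K$ with $\delta(K/2-1)>N$. Starting from $R_0=1$, define

$$L_n=\exp(\exp R_{n-1}),\qquad \ell_n=\gamma\ln L_n,\qquad \tau_n=1/\ln L_n,$$

$$p_n=L_n+\ell_n,\qquad t_n=Kp_n-\ell_n/2,\qquad R_n=t_n+L_n .$$

Then $3R_{n-1}\le L_n$ and $R_n\le CL_n$.

Define $q:\mathbb R\to[0,1]$ inductively. Let $q=1$ on $(-\infty,0)$ and $q=0$ on $[0,R_0)$. Once $q$ is known on $[0,R_{n-1})$:

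* set $q=0$ on $[R_{n-1},L_n)$ and $q=1$ on $[L_n,p_n)$;
* continue $q$ from $[0,p_n)$ to $[0,t_n)$ with period $p_n$;
* set $q=2\tau_n$ on $[t_n,R_n)$.

Thus $[0,t_n)$ contains $K$ identical *wells* $jp_n+[0,L_n)$, $0\le j<K$. Each is followed by a *barrier* of length $\ell_n$, except that the last barrier is half as long. The low plateau on $[t_n,R_n)$ will take care of energies close to zero.

To detune the wells, put $w_n=jL_n^{-\rho}$ on $jp_n+[R_{n-1},L_n)$ for $1\le j<K$, and $w_n=0$ elsewhere. Let $Q_n=(-3R_n,3R_n)^d$. For $a\in[1,2]^d$ define

$$v_0(x)=\sum_{\nu=1}^da_\nu q(x_\nu),\qquad v(x)=\sum_{n\ge1}\mathbf 1_{Q_n}(x)\sum_{\nu=1}^da_\nu w_n(x_\nu). \tag{6.2}$$

The $n$-th term of $v$ is $O(L_n^{-\rho})$ and vanishes outside $Q_n\setminus Q_{n-1}$. Therefore

$$0\le v(x)\le C\langle x\rangle^{-\rho}. \tag{6.3}$$

For $g\in[1,1+\eta]$ we study the operators

$$S_0=-\sum_\nu a_\nu\partial_\nu^2+gv_0,\qquad S=S_0+gv$$

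in $L_2(\mathbb R^d)$. The parameter $g$ is fixed until subsection 5.

For $|e|\le\eta$, let $T(x)$ be the transfer matrix of the equation

$$-u''+gqu=eu, \tag{6.4}$$

which maps $(u(0),u'(0))$ to $(u(x),u'(x))$. Transfer matrices have determinant one, so each has the same norm as its inverse. Put

$$\kappa=(g-e)^{1/2},\qquad s=\exp(\kappa\ell_n),\qquad Z=\begin{pmatrix}1&1\\ \kappa&-\kappa\end{pmatrix},\qquad\Sigma=\begin{pmatrix}s^{1/2}&0\\0&s^{-1/2}\end{pmatrix}.$$

Then $L_n^{\gamma_-}\le s\le L_n^{\gamma_+}$, and $Z^{\pm1}$ are uniformly bounded. The transfer matrix across half a barrier is $Z\Sigma Z^{-1}$. For any matrix $\Gamma$,

$$\Sigma\Gamma\Sigma=\begin{pmatrix}s\Gamma_{11}&\Gamma_{12}\\ \Gamma_{21}&s^{-1}\Gamma_{22}\end{pmatrix}. \tag{6.5}$$

We write $X\lesssim Y$ if $X\le(\ln L_n)^cY$ for all $n\ge n_0$. The numbers $c$ and $n_0$ never depend on $x$. They may depend on $e$ in subsection 2, but not in subsection 3. Since $\ln L_n=\exp R_{n-1}$, Gronwall's inequality gives, uniformly in $e$,

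$$\|T(x)\|\lesssim1,\qquad0\le x\le R_{n-1}. \tag{6.6}$$

**2.** We first show that $S_0$ is absolutely continuous at low energies. Consider the operator $h=-d^2/dx^2+gq$ in $L_2(\mathbb R)$. It is nonnegative and has trivial kernel. Let $\varphi(x,e)$ be the solution of (6.4) equal to $\exp(\kappa x)$ for $x\le0$, and put $\Phi=(\varphi,\varphi')^t$.

We use the Weyl–Kodaira expansion in the following standard form (see [20, Ch. XIII, §5]). There is a finite measure $\mu$ on $(0,\eta)$ such that the map

$$f\mapsto\int f(x)\varphi(x,e)\,dx$$

extends to a partial isometry of $L_2(\mathbb R)$ onto $L_2(\mu)$. Its initial space is the spectral subspace of $h$ for $(0,\eta)$, and it turns $h$ into multiplication by $e$.

The next proof combines an a priori bound on eigenfunctions, as in Last and Simon [11], with the power-law subordinacy argument of Jitomirskaya and Last [7].

**Lemma 6.1.** *There is $\alpha>1/d$ such that $\mu([e-\varepsilon,e+\varepsilon])=O(\varepsilon^\alpha)$ for $\mu$-almost all $e$.*

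*Proof.* If $z\in L_2(\mu)$, then $u(x)=\int z(e)\varphi(x,e)\,d\mu(e)$ lies in the spectral subspace above, so $\|u\|+\|u''\|\le C\|z\|$. Hence $|u(x)|+|u'(x)|\le C\|z\|$, which means that

$$\sup_x\int|\Phi(x,e)|^2d\mu(e)<\infty .$$

Consequently $\sum_n n^{-2}|\Phi(p_n,e)|^2<\infty$ for $\mu$-almost all $e$. Fix such an $e\in(0,\eta)$. Then $|\Phi(p_n)|\lesssim1$.

*Growth of solutions.* On any interval where $gq$ is a constant not exceeding $e/2$, the transfer matrices are bounded by $C(e)$. Together with (6.6), this gives $\|T(x)\|\lesssim1$ on $[0,L_n]$.

Put $\Gamma=Z^{-1}T(L_n)Z$ and $B=\Sigma\Gamma\Sigma$. Since $\Phi(0)=Z(1,0)^t$, the first component of $Z^{-1}\Phi(p_n)$ is $s\Gamma_{11}$. Thus $s|\Gamma_{11}|\lesssim1$, and (6.5) yields $\|B^{\pm1}\|\lesssim1$. By periodicity,

$$Z^{-1}T(jp_n)Z=\Sigma B^j\Sigma^{-1}\quad(0\le j<K),\qquad Z^{-1}T(t_n)Z=B^K\Sigma^{-1}. \tag{6.7}$$

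So $\|T(x)\|\lesssim s$ in all $K$ wells and at $t_n$. Inside a barrier the rows of $Z^{-1}T(x)Z$ are proportional to $\exp(\pm\kappa x)$, so they are bounded by their values at the ends. Hence

$$\|T(x)\|\lesssim s,\qquad 0\le x\le t_n .$$

On $[t_n,L_{n+1})$ the function $gq$ has two constant pieces, both less than $e/2$ for large $n$. The second formula in (6.7) therefore gives

$$\|T(x)\|\lesssim s^{1/2},\qquad|\Phi(x)|\gtrsim s^{-1/2},\qquad t_n\le x\le L_{n+1}.$$

Let $\psi$ solve (6.4) with $\psi(0)=0$, $\psi'(0)=1$, and put

$$\mathcal F(x)=\int_0^x\varphi^2\,dy,\qquad\mathcal G(x)=\int_0^x\psi^2\,dy .$$

On $[R_{n-1},L_n]$ and on $[R_n,L_{n+1}]$ the function $\varphi$ is a sinusoid of frequency $e^{1/2}$. Its amplitudes there are $\gtrsim1$ and $\gtrsim s^{-1/2}$, respectively. Considering the cases $x\le2R_n$ and $x>2R_n$ separately, we get

$$\mathcal F(x)\gtrsim L_n+x/s,\qquad\mathcal G(x)\lesssim s^2(L_n+x/s),\qquad L_n\le x\le L_{n+1}.$$

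Fix $\beta\in(\gamma_+,d-1)$. Since $s\le L_n^{\gamma_+}$, we conclude that $\mathcal F(x)\to\infty$ and that, for all large $x$,

$$\mathcal G(x)\le\mathcal F(x)^{1+2\beta}. \tag{6.8}$$

*Estimate of the measure.* Given a small $\varepsilon$, choose $x$ so that $\mathcal F=\mathcal F(x)$ satisfies $8\varepsilon\mathcal F^{1+\beta}=1$. Let $|\tilde e-e|\le\varepsilon$, and let $\tilde\varphi$ and $\tilde\kappa$ correspond to $\tilde e$. Then $|\tilde\kappa-\kappa|\le\varepsilon$, and variation of constants gives

$$\tilde\varphi(y)-\varphi(y)=(\tilde\kappa-\kappa)\psi(y)+(\tilde e-e)\int_0^y\big(\varphi(y)\psi(t)-\psi(y)\varphi(t)\big)\tilde\varphi(t)\,dt .$$

Taking norms in $L_2(0,x)$ and using (6.8), we find

$$\|\tilde\varphi-\varphi\|\le\varepsilon\mathcal G^{1/2}+2\varepsilon(\mathcal F\mathcal G)^{1/2}\|\tilde\varphi\|\le\tfrac18\|\varphi\|+\tfrac14\|\tilde\varphi\| .$$

Hence $\|\tilde\varphi-\varphi\|\le\frac12\|\varphi\|$, and so $\int_0^x\varphi\tilde\varphi\,dy\ge\mathcal F/2$. Bessel's inequality for $f=\mathbf 1_{[0,x]}\varphi$ now gives

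$$\mu([e-\varepsilon,e+\varepsilon])\le4/\mathcal F=4(8\varepsilon)^{1/(1+\beta)} .$$

It remains to observe that $1+\beta<d$. ∎

**Proposition 6.2.** *For almost all $a\in[1,2]^d$, the spectrum of $S_0$ covers $(0,\eta)$ and is purely absolutely continuous there.*

*Proof.* The potential $v_0\ge0$ vanishes on arbitrarily large cubes, so the spectrum is $[0,\infty)$.

We have $S_0=\sum a_\nu h^{(\nu)}$, where $h^{(\nu)}$ is $h$ acting in the variable $x_\nu$. Since $a_\nu\ge1$, the spectral subspace of $S_0$ for $(0,\eta)$ lies in the $d$-th tensor power of that of $h$. On this tensor power, $S_0$ is unitarily equivalent to multiplication by $\sum a_\nu e_\nu$ in $L_2(\mu^{\otimes d})$. Now apply Lemma 6.1 and Proposition 2.3. ∎

**3.** Next we show that the detuned chain is opaque at every low energy.

**Lemma 6.3.** *For all sufficiently large $n$ and every $e\in[-\eta,\eta]$, there is an interval $[y_1,y_2]\subset[L_n,R_n]$ across which the transfer matrix of the equation*

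$$-u''+g(q+w_n)u=eu \tag{6.9}$$

*has norm at least $L_n^N$.*

*Proof.* If $e\le\tau_n$, take the interval $[t_n,R_n]$. The diagonal entries of its transfer matrix are at least $\cosh(\tau_n^{1/2}L_n)$.

Let $\tau_n<e\le\eta$. Put $l=L_n-R_{n-1}$ and, for $0\le j<K$,

$$k_j=(e-gjL_n^{-\rho})^{1/2},\qquad Y_j=\begin{pmatrix}1&0\\0&k_j\end{pmatrix},\qquad U(\vartheta)=\begin{pmatrix}\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta\end{pmatrix}.$$

Then $1\lesssim k_j\le1/2$ and $|k_j-k_0|\lesssim L_n^{-\rho}$. The transfer matrix across the $j$-th well is $Z\Gamma^{(j)}Z^{-1}$, where

$$\Gamma^{(j)}=Z^{-1}Y_jU(k_jl)Y_j^{-1}T(R_{n-1})Z .$$

By (6.6), all factors here and their inverses have norms $\lesssim1$. Replacing $Y_j$ by $Y_0$ changes the product by $\lesssim L_n^{-\rho}$. After this replacement the upper left entry has the form $\langle U(k_jl)\xi,\zeta\rangle$, where the real vectors $\xi,\zeta$ do not depend on $j$ and $|\xi|,|\zeta|\gtrsim1$. Thus, for some $\vartheta$ independent of $j$,

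$$\big|\Gamma^{(j)}_{11}-|\xi||\zeta|\sin(k_jl+\vartheta)\big|\lesssim L_n^{-\rho}.$$

For $j\ne j'$ we have

$$\tfrac12L_n^{1-\rho}\le|k_j-k_{j'}|\,l=\frac{g|j-j'|\,l\,L_n^{-\rho}}{k_j+k_{j'}}\lesssim L_n^{1-\rho}.$$

These differences tend to zero because $\rho>1$. So at most one of the numbers $k_jl+\vartheta$ is closer than $\frac14L_n^{1-\rho}$ to $\pi\mathbb Z$. For all other $j$, which we call *good*, $|\Gamma_{11}^{(j)}|\gtrsim L_n^{1-\rho}$.

For $1\le j<K$, the transfer matrix across $[jp_n-\ell_n/2,\,(j+1)p_n-\ell_n/2]$ is $ZB^{(j)}Z^{-1}$, where $B^{(j)}=\Sigma\Gamma^{(j)}\Sigma$. If $j$ is good, then by (6.5)

$$|B^{(j)}_{11}|\gtrsim L_n^{\gamma_-+1-\rho}=L_n^{2\delta},$$

while the other three entries are $\lesssim1$ in modulus. For large $n$, such a matrix preserves the cone $\{|z_2|\le|z_1|\}$ and multiplies $|z_1|$ on it by at least $L_n^\delta$.

Among $1,\dots,K-1$ there are $K/2-1$ consecutive good indices. The product of the corresponding matrices has norm at least $L_n^{\delta(K/2-1)}$. Since $\delta(K/2-1)>N$, the lemma follows. ∎

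Let $h_n$ be the operator $-d^2/dx^2+g(q+w_n)$ on $(-3R_n,3R_n)$ with Dirichlet conditions.

**Lemma 6.4.** *Let $n$ be large, $e\le\eta$, and $\|(h_n-e)^{-1}\|\le2L_n^{d+1}$. Then*

$$\big\|\mathbf 1_{\{|x|\ge2R_n\}}(h_n-e)^{-1}\mathbf 1_{\{|x|\le L_n\}}\big\|\le CL_n^{2d+3-N},$$

*where $C$ does not depend on $n$ and $e$.*

*Proof.* It is enough to show that the Green function satisfies $|G(x,y)|\le CL_n^{2d+2-N}$ for $|x|\le L_n$ and $|y|\ge2R_n$. If $e<-\eta$, the maximum principle gives $0\le G(x,y)\le C\exp(-\eta^{1/2}|x-y|)$, which suffices.

Let $|e|\le\eta$. For $x\le y$ we have $G(x,y)=u_-(x)u_+(y)$. Here $u_\pm$ solve (6.9), vanish at $\pm3R_n$, and have a Wronskian of modulus one. Put $U_\pm=(u_\pm,u_\pm')^t$.

Given any $x\le y$, choose unit intervals $J_-$ and $J_+$ in $(-3R_n,3R_n)$, with $J_-$ to the left of $J_+$, at distance at most $2$ from $x$ and $y$ respectively. The coefficients of (6.9) are uniformly bounded, so

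$$|U_-(x)||U_+(y)|\le C\|u_-\|_{L_2(J_-)}\|u_+\|_{L_2(J_+)}=C\|\mathbf 1_{J_-}(h_n-e)^{-1}\mathbf 1_{J_+}\|\le CL_n^{d+1}. \tag{6.10}$$

Let $\mathcal T$ be the transfer matrix across an interval $[y_1,y_2]\subset[x,y]$. Expressing it through the fundamental matrix $(U_-,U_+)$, we get

$$\|\mathcal T\|\le|U_-(y_2)||U_+(y_1)|+|U_-(y_1)||U_+(y_2)| .$$

Multiply this by $|U_-(x)||U_+(y)|$. In the first term apply (6.10) to the pairs $(x,y_1)$ and $(y_2,y)$, and in the second to $(x,y)$ and $(y_1,y_2)$. This gives

$$|G(x,y)|\le CL_n^{2d+2}\|\mathcal T\|^{-1}.$$

If $|x|\le L_n$ and $y\ge2R_n$, we use the interval from Lemma 6.3. If $y\le-2R_n$, we interchange $x$ and $y$ and use $[-2L_n,-L_n]$, where $\|\mathcal T\|\ge\cosh(\kappa L_n)$. ∎

**4.** We return to $\mathbb R^d$. The principle that a sequence of opaque shells excludes absolutely continuous spectrum goes back to Simon and Spencer [16].

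**Proposition 6.5.** *For every $a\in[1,2]^d$, the operator $S$ has no absolutely continuous spectrum in $(0,\eta)$.*

*Proof.* Let $S_n$ be the restriction of $S$ to $Q_n$ with Dirichlet conditions, and let $S_n'=\sum a_\nu h_n^{(\nu)}$. The terms of $v$ with numbers greater than $n$ vanish on $Q_n$. Hence $S_n=S_n'+W_n$, where $W_n$ is uniformly bounded and vanishes outside $Q_{n-1}\subset[-L_n,L_n]^d$.

By comparison with the Dirichlet Laplacian, $S_n$ and $S_n'$ have $O(L_n^d)$ eigenvalues below $1$. Since $\sum L_n^{-1}<\infty$, the Borel–Cantelli lemma shows that, for almost every $\lambda\in(0,\eta)$ and all large $n$,

$$\|(S_n-\lambda)^{-1}\|\le L_n^{d+1},\qquad\|(S'_n-\lambda)^{-1}\|\le L_n^{d+1}. \tag{6.11}$$

Fix such a $\lambda$. Let $\chi$ and $\chi'$ be the indicators of $[-L_n,L_n]^d$ and of $Q_n\setminus(-2R_n,2R_n)^d$.

For a given $\nu$, expand in eigenfunctions of $\sum_{\nu'\ne\nu}a_{\nu'}h_n^{(\nu')}$, whose eigenvalues $\lambda'$ are positive. Then $(S_n'-\lambda)^{-1}$ becomes the orthogonal sum of the operators $a_\nu^{-1}(h_n-e)^{-1}$ with $e=(\lambda-\lambda')/a_\nu\le\eta$. By (6.11), Lemma 6.4 applies to each of them. Summing over $\nu$, we obtain

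$$\|\chi'(S_n'-\lambda)^{-1}\chi\|\le CL_n^{2d+3-N}.$$

Let $f\in L_2$ have compact support, and put $u=(S_n-\lambda)^{-1}f$ for large $n$. Then $\|u\|\le CL_n^{d+1}$ and $u=(S_n'-\lambda)^{-1}\chi(f-W_nu)$. Therefore

$$\|\chi'u\|\le CL_n^{3d+4-N}=C\varepsilon_n,\qquad\varepsilon_n:=L_n^{-3d-3}.$$

Choose a smooth cut-off $0\le\zeta\le1$, with derivatives bounded uniformly in $n$, equal to $1$ for $\max|x_\nu|\le2R_n+1$ and to $0$ for $\max|x_\nu|\ge2R_n+2$. On the support of $\chi'$ the function $u$ solves the homogeneous equation. So Caccioppoli's inequality gives

$$\|(S-\lambda)\zeta u-f\|=\|[S,\zeta]u\|\le C\|\chi'u\|\le C\varepsilon_n .$$

It follows that $\|(S-\lambda-i\varepsilon_n)^{-1}f\|\le2\|u\|+C$. Hence

$$\varepsilon_n\|(S-\lambda-i\varepsilon_n)^{-1}f\|^2\le CL_n^{-d-1}\to0 .$$

Thus the density (2.1) vanishes almost everywhere on $(0,\eta)$ for a dense set of vectors $f$. ∎

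**5.** The answer to the question from [19] now follows.

**Theorem 6.6.** *Let $d\ge2$ and $\rho<d$. There are bounded functions $v_0\ge0$ and $v$ on $\mathbb R^d$, with $0\le v(x)\le C\langle x\rangle^{-\rho}$, such that:*

* *the spectrum of $-\Delta+v_0$ covers $(0,1)$ and is purely absolutely continuous there;*
* *the operator $-\Delta+v_0+v$ has no absolutely continuous spectrum in $(0,1)$.*

*In particular, neither of the wave operators $W_\pm(-\Delta+v_0+v,\,-\Delta+v_0)$ exists.*

*Proof.* Take $g=1$ and choose $a$ as in Proposition 6.2. The substitution $x_\nu=(a_\nu/\eta)^{1/2}y_\nu$ turns $\eta^{-1}S_0$ and $\eta^{-1}S$ into Schrödinger operators. They have the stated properties by (6.3) and Propositions 6.2 and 6.5. A wave operator would map the absolutely continuous subspace of the first operator for $(0,1)$ isometrically into that of the second, which is trivial. ∎

For media, the spectral parameter also acts as a coupling constant. This is why we kept the parameter $g$. The following theorem is our second main result.

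**Theorem 6.7.** *Let $d\ge2$, $\rho<d$ and $P(D)=-\Delta+1$. There are scalar functions $M_0$, $M$ satisfying (3.1) and (1.2), and an open interval $\Lambda$, such that*

$$E_0(\Lambda)\mathcal H_0^{ac}\ne\{0\},\qquad E(\Lambda)\mathcal H^{ac}=\{0\}. \tag{6.12}$$

*In particular, neither of the wave operators $W_\pm(H,H_0;I_0)$ exists.*

*Proof.* Let $\{f_j\}$ be a dense sequence in $L_2(\mathbb R^d)$. Denote by $\Omega_0$ the set of points $(a,g,\lambda)\in[1,2]^d\times(1,1+\eta)\times(0,\eta)$ such that

$$\liminf_{\varepsilon\to+0}\varepsilon\|(S_0-\lambda-i\varepsilon)^{-1}f_j\|^2>0\quad\text{for some }j .$$

Define $\Omega$ in the same way with $S$ in place of $S_0$. These are Borel sets, because the resolvents depend continuously on all parameters. By (2.1), Propositions 6.2 and 6.5, and Fubini's theorem, $\Omega_0$ has positive measure and $\Omega$ has measure zero. Fix $a$ for which the same is true of the plane sections $\Omega_0(a)$ and $\Omega(a)$.

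Put $c=1+\sup(v_0+v)$. Applying Fubini's theorem again, we find a line $\lambda=cg-b$ that meets $\Omega_0(a)$ in a set of positive length and $\Omega(a)$ in a set of length zero. Necessarily $b>0$. Define

$$\Lambda=\{g\in(1,1+\eta):0<cg-b<\eta\},$$

$$P=-\sum_\nu a_\nu\partial_\nu^2+b,\qquad M_0=c-v_0,\qquad M=c-v_0-v .$$

Then $1\le M\le M_0\le c$, and (1.2) holds by (6.3).

For $g\in\Lambda$ and $\lambda=cg-b$ we have $P-gM=S-\lambda$. Consequently

$$(H-g-i\varepsilon)^{-1}M^{-1}f=(S-\lambda-i\varepsilon M)^{-1}f .$$

The operators $S-\lambda-i\varepsilon M$ and $S-\lambda-i\varepsilon$ differ by at most $(c-1)\varepsilon$ in norm, and both inverses have norm at most $\varepsilon^{-1}$. The resolvent identity therefore gives

$$c^{-1}\|(S-\lambda-i\varepsilon)^{-1}f\|\le\|(S-\lambda-i\varepsilon M)^{-1}f\|\le c\,\|(S-\lambda-i\varepsilon)^{-1}f\| .$$

The same relations hold for $H_0$, $S_0$ and $M_0$.

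By (2.1), the spectral measures of $H$ for all the vectors $M^{-1}f_j$ are singular on $\Lambda$. On the other hand, for some $j$ the spectral measure of $H_0$ for $M_0^{-1}f_j$ has a nonzero absolutely continuous part there. This proves (6.12). The substitution $x_\nu=(a_\nu/b)^{1/2}y_\nu$, followed by division of $P$, $M_0$ and $M$ by $b$, brings $P$ to the form $-\Delta+1$.

Finally, $I_0$ is boundedly invertible. If $W_+(H,H_0;I_0)$ or $W_-(H,H_0;I_0)$ existed, it would map $E_0(\Lambda)\mathcal H_0^{ac}$ injectively into $E(\Lambda)\mathcal H^{ac}$. This contradicts (6.12). ∎
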